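\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\M}{\mathscr{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Grass}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Geometric Generators for Ideals of Matroid Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

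\begin{document}

\begin{abstract}
Sidman, Traves, and Wheeler used the Grassmann-Cayley algebra to find seven nontrivial polynomials vanishing on the matroid variety of Pascal's configuration in $\Grass(3,9)$. We prove that these polynomials and the seven non-basis brackets minimally generate its ideal, and that its coordinate ring is normal and Cohen-Macaulay. In the space of $3\times 9$ matrices, where $708{,}602$ polynomials were known to generate the ideal up to radical, we find $42$ minimal generators of the ideal itself. We then consider all point-line configurations in which the points on three or more lines span no cycle. For these we show that Grassmann-Cayley polynomials generate the ideal of the matroid variety if and only if the non-basis brackets cut out the variety, as a set, on the locus where no column is zero.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

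A point $x\in\Grass(3,n)$ is the row span of a complex $3\times n$ matrix, and the columns of this matrix define a matroid $\M_x$. The points with the same matroid as $x$ form one of the strata $\Gamma_x$ of Gel'fand, Goresky, MacPherson, and Serganova \cite{ggms}, and the closure $\V_x$ of $\Gamma_x$ is a \emph{matroid variety}. We look for generators of its ideal $I_x\subset\C[\Grass(3,n)]$.

The brackets of the non-bases of $\M_x$ generate an ideal $N_x\subseteq I_x$. Equality holds for positroids, by work of Knutson, Lam, and Speyer \cite{kls}, but not in general. Sidman, Traves, and Wheeler \cite{stw} showed how to produce further elements of $I_x$ with the Grassmann-Cayley algebra. Their main result \cite[Theorem 3.0.2]{stw} concerns the nine points of Pascal's Theorem: the ideal $I_{\rm Pascal}$ contains a quartic, three independent cubics, and three independent quadrics outside $N_{\rm Pascal}$.

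Later work has described matroid varieties as sets, in the space of matrices. Liwski and Mohammadi found generators up to radical for configurations with no three concurrent lines \cite{lmPaving} and for forests \cite{lmSolvable}. Liwski, Mohammadi, and Vandebrouck \cite{lmv} treated cactus configurations and the configurations of Pascal and Pappus, again up to radical. For Pascal's configuration they use the seven brackets, the seven polynomials of \cite{stw}, and $708{,}588$ lifting polynomials. The ideal itself has been found in some individual cases, such as three concurrent lines \cite{ford,stw} and the $3\times4$ grid \cite{pfister}; see also \cite{cmm}.

We determine the ideal itself, for Pascal's configuration and for infinite families that contain it. In Section \ref{sec:2} we attach a Grassmann-Cayley polynomial to each trivalent tree of points and lines, and we show how the ideal $G_x$ of these polynomials arises from a Koszul complex. The method is the geometric technique of Kempf, Lascoux, and Weyman \cite{weyman}, applied to a complex that need not be exact. Section \ref{sec:pascal} treats Pascal's configuration. Theorem \ref{thm:pascal} says that the list in \cite{stw} is complete: with the seven brackets it minimally generates $I_{\rm Pascal}$, and the quotient ring is normal and Cohen-Macaulay. Theorem \ref{thm:pascalMatrix} says that exactly $28$ more generators are needed in the space of matrices.

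Section \ref{sec:general} contains our most general result, Theorem \ref{thm:acyclic}. Suppose that the points lying on three or more lines span no cycle. Then $I_x=G_x$ if and only if every point of $\V(N_x)$ without a zero column lies in $\V_x$, and in that case $\V_x$ is Cohen-Macaulay. In particular, whenever the Grassmann-Cayley polynomials of such a configuration generate $I_x$ up to radical, they generate $I_x$. Theorem \ref{thm:trivalent} extends the criterion to a class of configurations with cycles. We close by showing that the criterion fails for arbitrary configurations, and that Pascal's configuration is the only member of the two planar families in \cite[Section 4]{stw} for which $I_x=G_x$. We do not determine the ideals of the other members of those families.

\section{Configurations, trees, and a Koszul complex}
\label{sec:2}

We fix notation in \S\ref{sec:configs} and define the ideal $G_x$ in \S\ref{sec:trees}. In \S\ref{sec:complex} we construct the complex on which the proofs rest.

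\subsection{Point-line configurations}
\label{sec:configs}

Throughout, $n\ge4$ and $\M_x$ is simple, so the columns represent distinct points of $\PP^2$. A \emph{point} is an element of the ground set, a \emph{line} is a flat of rank two with at least three points, and a \emph{flag} is a pair $(p,\ell)$ with $p\in\ell$. The \emph{incidence graph} has the points and lines as vertices and the flags as edges. A point is \emph{multiple} if it lies on at least three lines. We call $\M_x$ \emph{acyclic} if the lines and the multiple points induce a forest in the incidence graph. There is no restriction on cycles that pass through other points. We put
\[
c=\sum_\ell\,(|\ell|-2).
\]

Let $V=\C^3$ and write a matrix as $v=(v_1,\dots,v_n)\in V^n$. The ring $S=\C[V^n]$ is graded by $\Z^n$, and $R=S^{\SL_3}$ is the homogeneous coordinate ring of $\Grass(3,n)$. Since $\SL_3$ is reductive, $\mathfrak bS\cap R=\mathfrak b$ for every ideal $\mathfrak b\subseteq R$. We use three closed subsets of $V^n$:
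\begin{itemize}
\item $X$, the closure of the set of matrices with matroid $\M_x$, which we call \emph{realizations};
\item $U$, the set of matrices of rank at most two, which has codimension $n-2$;
\item $W$, the closure of the set of matrices with no zero column on which $N_x$ vanishes.
\end{itemize}
Thus $I_x=I(X)\cap R$ and $X\cup U\subseteq W$. The equality $W=X\cup U$ is equivalent to the condition
\begin{equation}
\tag{$*$}\label{star}
\text{every point of $\V(N_x)\subseteq\Grass(3,n)$ with no zero column lies in $\V_x$.}
\end{equation}

\subsection{Grassmann-Cayley polynomials of trees}
\label{sec:trees}

A \emph{tree} $T$ of $\M_x$ is a nonempty subtree of the incidence graph together with some further flags, called \emph{legs}. A leg joins a line of the subtree to a point outside it, and every vertex of the subtree must lie on exactly three flags of $T$. Several legs may end at the same point.

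Put the determinant of $V$ at each line of the subtree and the determinant of $V^*$ at each of its points. Contract along the edges, and insert $v_p$ at each leg that ends at $p$. The result, defined up to sign, is a polynomial $f_T\in R$. To write it in the Grassmann-Cayley algebra, choose a line as the root, replace every other line by the join of the two points beyond it and every point by the meet of the two lines beyond it, and take the bracket of the three points on the root. If the subtree has $t$ points, then $f_T$ has degree $t+1$ in the brackets. We define
\[
G_x=\langle f_T\mid T\text{ is a tree of }\M_x\rangle\subseteq R.
\]

\begin{ex}
The trees with one vertex give the generators of $N_x$. Three lines $127$, $347$, $567$ through the point $7$ form a tree with six legs, and $f_T=\pm(12\wedge34)\vee56$ is Ford's quadric \cite{ford}.
\end{ex}

For a point $p$ we let $y_p$ range over the plane $\PP(V)$ of one-dimensional subspaces of $V$, and for a line $\ell$ we let $y_\ell$ range over $\PP(V^*)$.

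\begin{lem}
\label{lem:tree}
Let $T$ be a tree and let $Y_T$ be the product of the planes attached to the vertices of its subtree. On $V^n\times Y_T$ consider the equations $y_\ell(y_p)=0$ for the edges of $T$ and $y_\ell(v_p)=0$ for its legs.
\begin{enumerate}
\item[(a)] For fixed $v$, the equations have a solution if and only if $f_T(v)=0$.
\item[(b)] Applying $\RG$ to their Koszul complex gives the complex $S\xrightarrow{f_T}S$.
\end{enumerate}
\end{lem}

\begin{proof}
By base change we may assume that the legs carry independent vector variables.

For (a) we use induction, and we also allow legs that carry covectors and are attached to points. The case of one vertex says that three vectors have a nonzero common annihilator exactly when their determinant vanishes. Otherwise choose a vertex $w$ with two legs, carrying $a$ and $b$, and one neighbor $w'$. Given $y_{w'}$, a suitable $y_w$ exists if and only if $\det(a,b,y_{w'})=0$. So we may replace $w$ by a leg at $w'$ carrying $\det(a,b,\cdot)$. This changes neither solvability nor $\pm f_T$.

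For (b), the Koszul complex has one line bundle for each set of flags of $T$. The bundles $\OO(-1)$ and $\OO(-2)$ on $\PP^2$ have no cohomology, so a set contributes only if it contains $0$ or $3$ flags at each vertex. As $T$ is connected, this leaves the empty set and the set of all flags. If there are $j$ vertices, the latter has $2j+1$ elements, and its line bundle has one-dimensional cohomology in degree $2j$. We therefore get a complex $S\xrightarrow{u}S$ with $u$ multilinear in the legs. The polynomial $u$ vanishes wherever the equations have a solution, because the Koszul complex maps to the structure sheaf of the solution scheme. Elsewhere the Koszul complex is exact, so $u\neq0$ there. By (a), $u$ and $f_T$ have the same zeros. Multilinear polynomials have no repeated factors, so the two agree up to a nonzero scalar.
\end{proof}

Part (a) shows that $G_x$ vanishes on $W$. Hence $N_x\subseteq G_x\subseteq I_x$, and \eqref{star} is necessary for $I_x=\sqrt{G_x}$. The Grassmann-Cayley ideal of \cite{lmSolvable,lmv} allows points to be replaced by meets indefinitely. It contains $G_xS$, and it vanishes on $W$ for the same reason.

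\subsection{The incidence complex}
\label{sec:complex}

Let $Y=\prod_p\PP(V)\times\prod_\ell\PP(V^*)$. The \emph{incidence scheme} $Z\subseteq Y$ is defined by the equations $y_\ell(y_p)=0$, one for each flag, and has expected dimension $2n-c$. Let $K$ be the Koszul complex of these equations. The variety
\[
\widetilde Y=\{(v,y)\in V^n\times Y\mid v_p\in y_p\text{ for all }p\}
\]
is a vector bundle over $Y$, and the projection $\pi\colon\widetilde Y\to V^n$ is proper. The preimage $\widetilde Z\subseteq\widetilde Y$ of $Z$ satisfies $\pi(\widetilde Z)=W$. We pull $K$ back to $\widetilde Y$ and set
\[
C=\RG(\widetilde Y,K)=\bigoplus_{d\in\mathbb N^n}\RG(Y,K(d)).
\]
This is a complex of $S$-modules, indexed homologically, whose homology is supported on $W$. All the constructions below respect the grading and the action of $\SL_3$.

Let $J$ be a set of flags, and let $k_w$ be the number of flags of $J$ at a vertex $w$. The summand of $K$ indexed by $J$ is the line bundle of degree $-k_w$ on each factor of $Y$, placed in homological degree $|J|$. Let $C_J$ be the result of applying $\RG(\widetilde Y,-)$ to this summand. Then $C_\emptyset=S$, and $C$ is an iterated extension of the $C_J$. Put
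\[
L_J=\{\ell\mid k_\ell\ge3\},\qquad P_J=\{p\mid k_p\ge3\}.
\]
For $\beta\in\{0,1,2\}^n$, we call $(J,\beta)$ \emph{admissible} if $k_\ell=0$ for $\ell\notin L_J$ and $\beta_p=k_p$ for $p\notin P_J$.

\begin{lem}
\label{lem:pieces}
The complex $C_J$ is an iterated extension of free modules $S(-\beta)\otimes E_{J,\beta}$, one for each admissible pair $(J,\beta)$, placed in homological degree
\begin{equation}
\label{eq:upper}
i=\sum_{\ell\in L_J}(k_\ell-2)-\sum_{p\in P_J}(2-\beta_p)\ \le\ c.
\end{equation}
Suppose that $\M_x$ is acyclic, and let $\kappa$ be the number of components of the forest that $J$ forms on $L_J\cup P_J$. Then for each admissible pair
\begin{align}
\label{eq:lower}
i&=\kappa+\sum_{\ell\in L_J}(k_\ell-3)+\sum_{p\in P_J}(k_p-3+\beta_p)\\
\label{eq:total}
&=|\beta|-|L_J|-|P_J|-\kappa.
\end{align}
Moreover, the representation $E_{J,\beta}$ of $\SL_3$ embeds in a tensor product of
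\begin{equation}
\label{eq:tau}
\tau=i-\kappa-\#\{p\in P_J\mid\beta_p=2\}
\end{equation}
factors $V$ and $V^*$. One of the factors is $V$ unless $k_p=3$ and $\beta_p\le1$ for all $p\in P_J$.
\end{lem}

\begin{proof}
The subvariety $\widetilde Y\subset V^n\times Y$ is the zero scheme of the regular section $(v_p\bmod y_p)_p$. Its Koszul resolution has a summand $S(-\beta)\otimes\bigotimes_p\Omega^{\beta_p}(\beta_p)$ in degree $|\beta|$ for each $\beta$. By the K\"unneth formula we need only the following cohomology groups on planes.

On $\PP(V^*)$, the bundle $\OO(-k)$ has $H^0=\C$ for $k=0$, no cohomology for $k=1,2$, and $H^2=\Sym^{k-3}V^*$ for $k\ge3$. On $\PP(V)$, for $0\le k\le2$, the bundle $\Omega^b(b-k)$ has no cohomology unless $b=k$, when $H^b=\C$. For $k\ge3$ it has only $H^2$. By the Euler sequence, this group is $\Sym^{k-3}V$ for $b=0$, a subrepresentation of $V^*\otimes\Sym^{k-3}V$ for $b=1$, and $\Sym^{k-2}V$ for $b=2$. This gives the list of modules and \eqref{eq:upper}.

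The forest has $\sum_{p\in P_J}k_p$ edges, so
\begin{equation}
\label{eq:forest}
|L_J|=\kappa+\sum_{p\in P_J}(k_p-1).
\end{equation}
Substituting in \eqref{eq:upper} gives \eqref{eq:lower}. Since $\sum_\ell k_\ell=\sum_pk_p$, it also gives \eqref{eq:total}. The last two statements follow by counting the tensor factors above and comparing with \eqref{eq:lower}.
\end{proof}

\begin{prop}
\label{prop:complex}
If $\M_x$ is acyclic, then $C$ is quasi-isomorphic to a complex of finitely generated free modules in degrees $0,\dots,c$, and $H_0(C)=S/G_xS$. In particular, the zero set of $G_xS$ is $W$.
\end{prop}

\begin{proof}
The first statement follows from \eqref{eq:upper} and \eqref{eq:lower}. Let $C^J\to C$ be the complex obtained from the Koszul complex on the flags of $J$ alone, and let $\overline C$ and $\overline{C^J}$ be the cones of $S\to C$ and $S\to C^J$. By \eqref{eq:lower}, the complexes $C_J$ with $J\ne\emptyset$ have no homology in degrees $\le0$. Hence $H_0(C)$ is the cokernel of the connecting map $\partial\colon H_1(\overline C)\to S$. For the same reason each map $H_1(\overline{C^J})\to H_1(C_J)$ is onto. If we lift generators of every $H_1(C_J)$ to $H_1(\overline{C^J})$, then the filtration by $|J|$ shows that the lifts generate $H_1(\overline C)$.

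By \eqref{eq:lower}, we have $i=1$ exactly when $\kappa=1$, every vertex of $L_J\cup P_J$ lies on three flags of $J$, and $\beta$ vanishes on $P_J$. Then $J$ is the set of flags of a tree $T$, and $\beta$ is the multidegree of $f_T$. Every tree arises in this way, since a point with three legs would be a multiple point on a cycle. So $H_1(C_J)$ is generated by one element of degree $\beta$ for these $J$, and is zero for all others.

In degree $\beta$, the complex $C^J$ agrees with the complex of Lemma \ref{lem:tree}(b). Indeed, $\beta_p=0$ for $p\in P_J$, and on the planes of the other points all the twists that occur are nonnegative. Thus $\partial$ sends the lifted generator to a nonzero scalar times $f_T$, and $H_0(C)=S/G_xS$. Finally, $H_0(C)$ is supported on $W$ and $G_x$ vanishes on $W$.
\end{proof}

\section{The ideal of Pascal's configuration}
\label{sec:pascal}
\setcounter{thm}{0}

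The matroid $\M_{\rm Pascal}$ consists of a hexagon $1,\dots,6$ whose opposite sides meet in three collinear points $7,8,9$. With the labels of \cite{stw},
\[
N_{\rm Pascal}=\langle[127],[238],[349],[457],[568],[169],[789]\rangle.
\]
For $A\subseteq\{7,8,9\}$, let $f_A$ be obtained from $[789]$ by making those of the substitutions
\[
7\mapsto12\wedge45,\qquad 8\mapsto23\wedge56,\qquad 9\mapsto34\wedge61
\]
that are indexed by $A$. The $f_A$ with $A\ne\emptyset$ are the three quadrics, the three cubics, and the quartic of \cite{stw}. The trees of $\M_{\rm Pascal}$ give exactly fourteen polynomials: the eight $f_A$ and the brackets of the six sides.

It costs nothing to allow more sides. We call $\M_x$ a \emph{polygon} if its points are \emph{corners} $i\in\Z/r$ and $e\ge3$ \emph{base points}, and its lines are the \emph{base}, which consists of all the base points, and the \emph{sides} $\{i,i+1,q(i)\}$. Here $q$ maps $\Z/r$ onto the set of base points, and $q(i)\ne q(i-1)$. A polygon is acyclic, with $n=r+e$ and $c=n-2$. Pascal's configuration has $r=6$ and $e=3$.

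The next proof stratifies $Z$ according to which sides coincide, much as Martin does for pictures of graphs \cite{martin}. For Pascal's configuration, the equality $W=X\cup U$ also follows from \cite[Theorem B]{lmv}.

\begin{lem}
\label{lem:polygon}
For a polygon, $Z$ is a reduced complete intersection with two components. One is the locus $Z_0$ where all the lines coincide, and $Z\setminus Z_0$ is normal. In particular, $W=X\cup U$.
\end{lem}

\begin{proof}
The scheme $Z$ is a homogeneous bundle over the choices of the base, so we may fix the base. Near any point of the fiber we can use affine coordinates on $\PP^2$ in which the base is the horizontal axis, all the points are finite, and no side is vertical. A connected group permutes these charts transitively, so it is enough to study one of them. Let $s_i$ and $a_q$ be the first coordinates of the corner $i$ and the base point $q$, and let $\mu_i$ be the slope of the side $\{i,i+1,q(i)\}$. The chart is defined in $\C^{n+r}$ by the $r$ equations
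\begin{equation}
\label{eq:chart}
\epsilon_i=\mu_i(s_i-a_{q(i)})-\mu_{i-1}(s_i-a_{q(i-1)})=0,
\end{equation}
so each of its components has dimension at least $n$.
\smallskip

\noindent{\bf The components}: Stratify the chart by the set $B=\{i\mid\mu_i=\mu_{i-1}\}$. For $i\notin B$ the equation $\epsilon_i=0$ determines $s_i$. For $i\in B$ it leaves $s_i$ free and says that $\mu_i(a_{q(i)}-a_{q(i-1)})=0$.

The stratum $B=\emptyset$ is smooth and irreducible of dimension $n$. If $B$ is nonempty and proper, then $\mu$ lies in a linear space of dimension $r-|B|$ and $(\mu,a)$ satisfies a further nontrivial equation, so the stratum has dimension at most $n-1$. If $B=\Z/r$, then either $\mu=0$, which gives $Z_0$ of dimension $n$, or all the $a_q$ are equal, which gives an irreducible set of dimension $r+2\le n-1$. Thus $Z$ is a complete intersection with two components.

The system \eqref{eq:chart} is linear in $\mu$, with determinant
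\begin{equation}
\label{eq:det}
\prod_i(s_i-a_{q(i)})-\prod_i(s_i-a_{q(i-1)}).
\end{equation}
This polynomial is nonzero, so $Z$ is smooth at a general point of $Z_0$. A generically reduced complete intersection is reduced. The realizations give a nonempty open subset of $Z\setminus Z_0$, so $W=X\cup U$.
\smallskip

\noindent{\bf Normality}: By Serre's criterion it suffices to show that the singular points with $\mu\ne0$ form a set of dimension at most $n-2$. At a singular point there is a nontrivial relation $\sum\omega_i\,d\epsilon_i=0$. The coefficient of $ds_i$ shows that $\omega_i=0$ for $i\notin B$, and that of $d\mu_i$ gives
\[
\omega_i(s_i-a_{q(i)})=\omega_{i+1}(s_{i+1}-a_{q(i)}).
\]
If $B$ is proper, there is an $i\in B$ with $\omega_i\ne0=\omega_{i+1}$. Then the free coordinate $s_i$ equals $a_{q(i)}$, which lowers the dimension to at most $n-2$. If $B=\Z/r$, all the $a_q$ have a common value $a$, and at a general point we may take $\omega_i=1/(s_i-a)$. The coefficient of $da_q$ gives $\sum_{q(i)=q}(\omega_{i+1}-\omega_i)=0$. No two sides through $q$ are adjacent, so this fails for general $s$.
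\end{proof}

\begin{thm}
\label{thm:pascal}
The ideal $I_{\rm Pascal}$ is minimally generated by the seven non-basis brackets and the three quadrics, three cubics, and one quartic $f_A$ with $A\neq\emptyset$. The ring $\C[\Grass(3,9)]/I_{\rm Pascal}$ is a normal Cohen-Macaulay domain.
\end{thm}

\begin{proof}
The first two steps apply to every polygon.
\smallskip

\noindent{\bf Generation}: By Lemma \ref{lem:polygon}, the Koszul complex resolves $\OO_{\widetilde Z}$, and $\widetilde Z$ is reduced. So Proposition \ref{prop:complex} identifies $S/G_xS$ with the reduced ring $H^0(\widetilde Z,\OO_{\widetilde Z})$, and
\begin{equation}
\label{eq:intersection}
G_xS=I(W)=I(X)\cap I(U).
\end{equation}
Every bracket vanishes on $U$. Hence $I_x\subseteq G_xS\cap R=G_x$.
\smallskip

\noindent{\bf Singularities}: We have just seen that $\OO_W=\pi_*\OO_{\widetilde Z}$. The part of $\widetilde Z$ over $X\setminus U$ is open in a vector bundle over $Z\setminus Z_0$, so it is normal and irreducible. Therefore $X\setminus U$ and $\V_x$ are normal and irreducible. Since $c=n-2$, the ring $R/I_x$ is Cohen-Macaulay by Theorem \ref{thm:acyclic}, whose proof does not use this section. Serre's criterion now shows that it is normal.
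\smallskip

\noindent{\bf Minimality}: The seven brackets have the least total degree and distinct multidegrees, so none of them is redundant. If the multidegree of $f_{A'}$ is at most that of $f_A$, then the degrees in $v_7,v_8,v_9$ give $A'\supseteq A$, and the total degree gives $A'=A$. So a redundant $f_A$ would lie in the ideal of the six sides. That ideal vanishes on a general hexagon with the intersection points of its opposite sides. These three points are not collinear, so $f_A$ does not vanish there.
\end{proof}

By \eqref{eq:intersection}, the ideal $I(X)\subset S$ needs generators that do not vanish on $U$. For $z\in V$ put
\[
\Phi(z)=\prod_i[i,q(i),z]-\prod_i[i,q(i-1),z].
\]
For Pascal's configuration this is
\[
[17z][28z][39z][47z][58z][69z]-[19z][27z][38z][49z][57z][68z].
\]
Binomials of this kind are among the graph polynomials of Liwski and Mohammadi, who also observed that bracket polynomials cannot generate $I(X)$ \cite[Example 7.4 and Proposition 7.6]{lmPaving}.

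\begin{thm}
\label{thm:pascalMatrix}
For Pascal's configuration, $I(X)$ is minimally generated by $42$ polynomials: the fourteen in Theorem \ref{thm:pascal} and the $28$ coefficients of $\Phi(z)$ as a sextic form in $z$. The variety $X$ is not normal.
\end{thm}

\begin{proof}
Again the first two steps apply to every polygon. Write $(i,j)$ for the $2\times2$ minor on the first two rows and the columns $i,j$. Taking $z=(0,0,1)$ in $\Phi$ gives
\[
\Phi_0=\prod_i(i,q(i))-\prod_i(i,q(i-1)).
\]

\noindent{\bf The first two rows}: We claim that $\Phi_0$ generates the ideal of the projection of $X$ to the first two rows. Suppose that the third row has entry $h_i$ at the corner $i$ and entry $0$ at the base points. Then the non-basis brackets vanish if and only if
\[
h_{i+1}\cdot(i,q(i))=h_i\cdot(i+1,q(i))\qquad\text{for all }i.
\]
This linear system has determinant $\pm\Phi_0$. A general realization takes this form, with $h\ne0$, after we subtract a combination of the first two rows from the third. So $\Phi_0$ vanishes on $X$. Conversely, a general zero of $\Phi_0$ and a nonzero solution $h$ give a matrix of rank three with no zero column, provided that no minor $(i,j)$ divides $\Phi_0$. By Lemma \ref{lem:polygon} this matrix lies in $X$.

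The claim therefore follows if $\Phi_0$ is irreducible. Write $\Phi_0=\alpha\cdot(1,q(1))-\alpha'\cdot(1,q(0))$, where $\alpha$ and $\alpha'$ are coprime products of minors that do not involve $v_1$. A reducible $\Phi_0$ would have an irreducible factor that does not involve $v_1$. Setting $v_1=v_{q(0)}$ and $v_1=v_{q(1)}$ shows that this factor divides both $\alpha\cdot(q(0),q(1))$ and $\alpha'\cdot(q(0),q(1))$, so it is $(q(0),q(1))$. But some side passes through a third base point, so the two products in $\Phi_0$ remain different when $v_{q(0)}=v_{q(1)}$. This proves the claim.
\smallskip

\noindent{\bf Generation}: The ideal $I(X)$ is stable under $\GL_3$. In the Cauchy decomposition of $S$, the isotypic components whose partitions have three rows make up $I(U)$, and the highest weight vectors of the other components involve only the first two rows of the matrix \cite{dep}. By \eqref{eq:intersection}, the part of $I(X)$ in the former components is $G_xS$. By the claim, the highest weight vectors of the remaining part are multiples of $\Phi_0$. Thus $I(X)$ is generated by $G_x$ and the $\GL_3$-orbit of $\Phi_0$. The span of that orbit is the span of the coefficients of $\Phi(z)$. As a representation of $\SL_3$ it is a nonzero quotient of $\Sym^rV$, so it is irreducible of dimension $\binom{r+2}{2}$.
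\smallskip

\noindent{\bf Minimality}: This irreducible representation is not contained in $I(U)$. Hence the $28$ coefficients, which all have degree $12$, are linearly independent modulo $G_xS$. They have degree two in $v_7$, so they cannot make any of the other fourteen generators redundant.
\smallskip

\noindent{\bf Failure of normality}: Let $Z_1$ be the component of $Z$ other than $Z_0$, and $\widetilde Z_1$ its preimage in $\widetilde Y$. The map $\widetilde Z_1\to X$ is proper and birational. Since \eqref{eq:chart} is linear in $\mu$, a point of $Z_0$ lies in $Z_1$ exactly when \eqref{eq:det} vanishes, that is, when $\Phi_0=0$. Take a general matrix with third row zero and $v_7=0$. A point of $\widetilde Z$ over it lies over $Z_0$ and is determined by $y_7$. As a form in $y_7$, the polynomial $\Phi_0$ is a general combination of $(1,7)(4,7)$ and $(2,7)(5,7)$, so it has two distinct roots. The fiber of $\widetilde Z_1\to X$ thus consists of two points. By Zariski's Main Theorem, $X$ is not normal.
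\end{proof}

\begin{rmk}
The lifting polynomials used for Pascal's configuration in \cite{lmv} are $7\times7$ minors of matrices of quadrics, so they have degree $14$. The other polynomials used there lie in $I(U)$. Since $\Phi_0$ has degree $12$, the radical cannot be omitted from that result.
\end{rmk}

\section{Generalizations}
\label{sec:general}

\subsection{Acyclic configurations}
\label{sec:acyclic}

In Section \ref{sec:pascal} we used the fact that $Z$ is a reduced complete intersection. We now show that the set-theoretic condition \eqref{star} is enough, even though $Z$ may then have components of excess dimension. We need two lemmas. The degenerate configurations in the first also appear in decompositions of circuit varieties; see \cite{vandebrouck}.

\begin{lem}
\label{lem:test}
Let $P$ be a set with at least four elements, let $L$ be a family of proper subsets of size at least three, any two of which share at most one element, and let $p\in P$. There is an irreducible family of dimension
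\[
|P|+3-\sum_{\ell\in L,\ p\in\ell}(|\ell|-2)
\]
of non-collinear configurations $P\to\PP^2$ in which every $\ell\in L$ is collinear, $P\setminus p$ is collinear, and $\ell\setminus p$ is sent to a single point whenever $p\in\ell$.
\end{lem}

\begin{proof}
Choose a line $H$ and place $p$ off $H$, which takes four parameters. Place each set $\ell\setminus p$ with $p\in\ell$ at one general point of $H$, and place the other elements at general points of $H$. This takes $|P|-1-\sum(|\ell|-2)\ge2$ parameters.
\end{proof}

Let $E(a,b)$ be the irreducible representation of $\SL_3$ with the same highest weight as $\Sym^aV^*\otimes\Sym^bV$. By Pieri's rule, tensoring with $V$ or $V^*$ raises $a+b$ by at most one, and only $V^*$ can raise $a$ and $a+b$ together. So if $E(a,b)$ occurs in a tensor product of $\tau$ factors $V$ and $V^*$, then $a+b\le\tau$, and $a=\tau$ only if all the factors are $V^*$.

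\begin{lem}
\label{lem:bott}
Let $m\ge4$, let $S'=\C[V^m]$, and let $\mathfrak u\subset S'$ be the ideal of maximal minors. Then $H^j_{\mathfrak u}(S'\otimes E(a,b))^{\SL_3}=0$ except in the following cases:
\[
j=m-2\text{ and }a\ge m-3;\qquad j=2m-5\text{ and }b\ge m-3;\qquad j=3m-8.
\]
For $j=m-2$ and $(a,b)=(m-3,0)$, this space lies in multidegree $(-1,\dots,-1)$.
\end{lem}

\begin{proof}
The space is zero for $j\le1$ because $\mathfrak u$ has height at least two. The matrices of rank three form a principal $\GL_3$-bundle over $\Grass(3,m)$, and $V$ gives the rank three quotient $\mathcal Q$ of the trivial bundle $\C^m$. So for $j\ge2$ the space is the sum of the groups $H^{j-1}(\Grass(3,m),\mathbb S_\lambda\mathcal Q)$ over all $\lambda\in\Z^3$ with $\lambda_1-\lambda_2=b$ and $\lambda_2-\lambda_3=a$. Bott's theorem \cite{bott}, in the form of \cite[Chapter 4]{weyman}, says that $\mathbb S_\lambda\mathcal Q$ has no cohomology if
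\[
(\lambda_1+m-1,\ \lambda_2+m-2,\ \lambda_3+m-3,\ m-4,\dots,1,0)
\]
has a repeated entry. Otherwise its cohomology lies in the degree equal to the number of inversions of this sequence. It is the representation of $\GL_m$ whose highest weight is obtained by sorting the sequence and subtracting $(m-1,\dots,0)$.

The number of inversions is $m-3$ times the number of negative entries. Exactly one negative entry requires $\lambda_2\ge-1$ and $\lambda_3\le2-m$, so $a\ge m-3$. Exactly two require $\lambda_1\ge-2$ and $\lambda_2\le1-m$, so $b\ge m-3$. In the last statement we must have $\lambda=(-1,-1,2-m)$, and the highest weight is $(-1,\dots,-1)$.
\end{proof}

\begin{thm}
\label{thm:acyclic}
If $\M_x$ is acyclic, then the following are equivalent:
\begin{enumerate}
\item[(i)] $I_x=G_x$;
\item[(ii)] $I_x=\sqrt{G_x}$;
\item[(iii)] every point of $\V(N_x)$ with no zero column lies in $\V_x$.
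\end{enumerate}
When they hold, $\V_x$ is an irreducible Cohen-Macaulay variety of codimension $c$. If also $c\le n-2$, then the ring $R/I_x$ is Cohen-Macaulay. If $W=X$, then $I(X)=G_xS$ and $S/I(X)$ is Cohen-Macaulay.
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and we saw in \S\ref{sec:trees} that (ii) implies (iii). Assume (iii), so that $W=X\cup U$.
\smallskip

\noindent{\bf Matrices of rank three}: Consider the open part of $Z$ where the lines are distinct. We can build it by choosing the lines and the multiple points one at a time along their forest, discarding the choices with two equal lines, and then choosing the other points. Each choice is a projective bundle. So this part of $Z$ is smooth and irreducible of the expected dimension $2n-c$.

Over the open subset of $V^n$ where no basis bracket vanishes, the lines are distinct and $\pi$ embeds $\widetilde Z$ as the set of realizations. Hence $X$ is irreducible of codimension $c$, and $H_0(C)=S/G_xS$ is reduced at the general point of $X$.

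The acyclicity lemma of Peskine and Szpiro \cite{ps} implies that a complex of finite free modules of length $c$ over a regular ring, with homology supported in codimension at least $c$, is a resolution. By Proposition \ref{prop:complex}, this applies to $C$ on $V^n\setminus U$. On that open set $S/G_xS$ has projective dimension at most $c$ and codimension $c$. It is therefore Cohen-Macaulay there, and being generically reduced, it is reduced. We conclude that $\V_x$ is Cohen-Macaulay and that
\begin{equation}
\label{eq:torsion}
\text{$I(X)/G_xS$ and the modules $H_i(C)$ with $i>0$ are supported on $U$.}
\end{equation}
If $W=X$, the same argument applies on all of $V^n$ and proves the last statement of the theorem.
\smallskip

\noindent{\bf Locating a missing generator}: Suppose that $g\in I_x\setminus G_x$ is multihomogeneous. Let $P'$ be the set of columns in which $g$ has positive degree, and let $m=|P'|$. If $m=3$, then $g$ is a scalar times a power of a non-basis bracket, which lies in $G_x$. So $m\ge4$. Let $S'$ be the polynomial ring on the columns in $P'$, with ideal of maximal minors $\mathfrak u$, and let $C'$ be the part of $C$ of degree zero in the other columns. It is a complex of $S'$-modules. By \eqref{eq:torsion}, its higher homology is killed by a power of $\mathfrak u$, so
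\begin{equation}
\label{eq:hyper}
H^j_{\mathfrak u}(H_0(C'))=\mathbb H^j_{\mathfrak u}(C')\qquad\text{for }j\ge0.
\end{equation}
Also by \eqref{eq:torsion}, $g$ gives a nonzero invariant element of the left side for $j=0$. By Lemma \ref{lem:pieces} there is an admissible pair $(J,\beta)$, with $\beta$ supported on $P'$, such that
\[
H^i_{\mathfrak u}\bigl(S'(-\beta)\otimes E_{J,\beta}\bigr)^{\SL_3}\ne0\quad\text{in the multidegree of }g.
\]
Here $i$ is the homological degree of the pair. By Lemma \ref{lem:bott}, either $i=m-2$ or $i\ge2m-5$. In particular $J\ne\emptyset$ and $\kappa\ge1$.

Suppose that $i\ge2m-5$. Since $|\beta|\le2m$, equation \eqref{eq:total} gives $|L_J|+|P_J|+\kappa\le5$. By \eqref{eq:forest}, the forest is one line, two lines, or three lines through a point. In the first case $|\beta|\le m$. In the other two, at most one point lies on several lines of $L_J$, so $|\beta|\le m+1$. In every case \eqref{eq:total} gives $i\le m-2<2m-5$, a contradiction.

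So $i=m-2$, and the class comes from a constituent $E(a,b)$ with $a\ge m-3=i-1$. On the other hand, $a+b\le\tau\le i-\kappa$ by \eqref{eq:tau}. Hence $\kappa=1$, $(a,b)=(m-3,0)$, and all the tensor factors are $V^*$. Thus $k_p=3$ and $\beta_p\le1$ for $p\in P_J$. By Lemma \ref{lem:bott}, $g$ has degree $\beta_p-1$ in each column $p\in P'$, so $\beta_p=2$ on $P'$. It follows that $P'$ is disjoint from $P_J$, that $k_p=2$ on $P'$, and that $k_p=0$ outside $P'\cup P_J$. Put $t=|P_J|$. Equations \eqref{eq:forest} and \eqref{eq:total} give
\[
|L_J|=2t+1,\qquad m=3t.
\]
In particular $t\ge2$.
\smallskip

\noindent{\bf Excluding this set of flags}: Put $\delta_\ell=k_\ell-3\ge0$ for $\ell\in L_J$. There are $9t$ flags in $J$, so
\begin{equation}
\label{eq:sumdelta}
\sum_{\ell\in L_J}\delta_\ell=3t-3.
\end{equation}
Let $P=P'\cup P_J$, a set of $4t$ points. Let $\Xi\subseteq(\PP^2)^P$ be the closure of the set of restrictions of realizations to $P$. It is irreducible. The set $L_J\cup P_J$ spans a subtree with $3t+1$ vertices, whose positions depend on $3t+2$ parameters and determine those of $P'$. So $\dim\Xi\le3t+2$.

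A point of $P'$ lies on two lines of this subtree, so by acyclicity it is not multiple and lies on no other line. Hence any positions of $P$ and $L_J$ that respect the flags of $J$ extend to a point of $Z$: continue along the forest, and then place the remaining points, each of which lies on at most two lines. By (iii), if the positions of $P$ are not collinear, they lie in $\Xi$.

Apply Lemma \ref{lem:test} to $P$ and the subsets that $J$ assigns to the lines of $L_J$. For each $p\in P$ we get a family in $\Xi$ in which two points coincide, so its dimension is at most $3t+1$. This says that $\sum(k_\ell-2)\ge t+2$, where the sum is over the lines of $L_J$ through $p$. Equivalently,
\begin{equation}
\label{eq:local}
\sum_{\ell\ni p}\delta_\ell\ge t\quad(p\in P'),\qquad\qquad
\sum_{\ell\ni p}\delta_\ell\ge t-1\quad(p\in P_J).
\end{equation}

Let $\ell$ be a leaf of the subtree. It contains one point of $P_J$ and $\delta_\ell+2$ points of $P'$, and the other lines through these points are all different. So \eqref{eq:sumdelta} and \eqref{eq:local} give
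\[
3t-3\ge(t-1)+(\delta_\ell+2)(t-\delta_\ell).
\]
This is the inequality $\delta_\ell(t-2-\delta_\ell)\le-2$, which forces $\delta_\ell\ge t-1$. The subtree has $3t$ edges and $2t+1$ lines, so at least $t+2\ge4$ of its lines are leaves. Then $\sum\delta_\ell\ge4(t-1)$, contradicting \eqref{eq:sumdelta}. Therefore $g$ does not exist, and (i) holds.
\smallskip

\noindent{\bf The coordinate ring}: Suppose that $c\le n-2$. We claim that $\tau<n-3$ for every admissible pair. Otherwise \eqref{eq:upper} and \eqref{eq:tau} give $i=c=n-2$ and $\kappa=1$, and no $p\in P_J$ has $\beta_p=2$. But $i=c$ forces $\beta_p=2$ on $P_J$. So $P_J=\emptyset$, and $L_J$ is one line containing all $n$ points, which is impossible in rank three.

Now take $m=n$ in Lemma \ref{lem:bott} and \eqref{eq:hyper}. By the claim, each free module in Lemma \ref{lem:pieces} has invariant local cohomology only in degree $3n-8$. Hence the local cohomology of $R/I_x=H_0(C)^{\SL_3}$ at the irrelevant ideal vanishes below degree $3n-8-c=\dim R/I_x$.
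\end{proof}

\begin{rmk}
In \cite[\S2.1]{stw} the authors ask for combinatorial bounds on the degrees of the generators of the saturation of $N_x$ by the basis brackets. That saturation is $I_x$ for every acyclic matroid, by the smoothness shown at the start of the proof. Under \eqref{star}, the degrees are therefore at most one more than the number of multiple points. Pascal's configuration attains this bound.
\end{rmk}

\subsection{Cycles of multiple points}
\label{sec:trivalent}

We call $\M_x$ \emph{trivalent} if every line has three points and every point lies on at most three lines. There are then $c$ non-basis brackets. For these matroids we can allow arbitrary cycles.

\begin{thm}
\label{thm:trivalent}
Suppose that $\M_x$ is trivalent and that the non-basis brackets have linearly independent differentials on a dense subset of $\Gamma_x$. Then conditions {\rm(i)}, {\rm(ii)}, and {\rm(iii)} of Theorem \ref{thm:acyclic} are equivalent, and they imply that $I(W)=G_xS$.
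\end{thm}

\begin{proof}
Assume (iii). Let $\overline W\subseteq(\PP^2)^n$ be the scheme defined by the non-basis brackets. Its support is the union of the closure $\overline X$ of the realizations and the set $\overline U$ of collinear configurations. By hypothesis, $\overline W$ is generically smooth of codimension $c$ along $\overline X$.
\smallskip

\noindent{\bf A reduced complete intersection}: Suppose that $c\ge n-1$. There are $3c$ flags and at most three at each point, so some point lies on at most $c-n+3$ lines. Lemma \ref{lem:test} gives a family in $\overline X$ of dimension at least $2n-c$, which must then contain a realization. So $n-1$ points of $\M_x$ are collinear. This forces $n=4$ and $c=1$, a contradiction.

Thus $c\le n-2$, and $\overline W$ is a complete intersection. In affine coordinates $(\xi_p,\eta_p)$ the brackets are linear in $\eta$, with a coefficient matrix that depends on $\xi$. A general point of $\overline U$ has general $\xi$, so the matrix has constant rank nearby and $\overline W$ is smooth there. Hence $\overline W$ is reduced.
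\smallskip

\noindent{\bf One multidegree at a time}: Let $g\in I(W)$ have multidegree $d$. Put $P_0=\{p\mid d_p=0\}$, and let $S'$ be the polynomial ring on the other columns. Let $D$ be the result of applying $\RG$ to the Koszul complex of the brackets on $\Spec S'\times(\PP^2)^{P_0}$. For $p\notin P_0$, the twist by $d$ of the Koszul complex on $(\PP^2)^n$ involves only degrees at least $-2$ on the factor $p$, so that factor contributes no higher cohomology. Therefore $D_d=\RG(\OO_{\overline W}(d))$, and $g$ maps to zero under $S'\to H_0(D)$.

By the K\"unneth formula, $D$ is the derived tensor product over $S'$ of complexes $D_\gamma$, one for each component $\gamma$ of the graph induced on the lines and $P_0$. A set of lines of $\gamma$ contributes to $D_\gamma$ only if it contains $0$ or $3$ lines through each point of $\gamma$. So $D_\gamma=S'$ unless every point of $\gamma$ lies on three lines. In that case there is an exact triangle
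\[
S'\to D_\gamma\to S'[\chi]\to S'[1],
\]
where $\chi$ is the number of lines minus twice the number of points of $\gamma$. This is the Euler characteristic of $\gamma$. If $\chi\le0$, the last map is zero and $S'$ is a direct summand of $D_\gamma$. If $\chi=1$, then $\gamma$ and its remaining flags form a tree $T$, and the proof of Lemma \ref{lem:tree}(b) identifies $D_\gamma$ with $S'\xrightarrow{f_T}S'$.

So the kernel of $S'\to H_0(D)$ is generated by these $f_T$, and $g\in G_xS$. Thus $I(W)=G_xS$. Since $W=X\cup U$, intersecting with $R$ gives $I_x=G_x$.
\end{proof}

\subsection{Examples and limits}
\label{sec:examples}

Our first family contains Pascal's configuration and, for each $k\ge3$, the matroid of a general $2k$-gon with parallel opposite sides, together with the $k$ points at infinity on its sides.

\begin{cor}
If $\M_x$ is a polygon with $r$ sides, then $I_x=G_x$ and $R/I_x$ is a normal Cohen-Macaulay domain. The ideal $I(X)$ is generated by $G_x$ and the $\binom{r+2}{2}$ coefficients of $\Phi(z)$.
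\end{cor}

\begin{proof}
This is what the first two steps in the proofs of Theorems \ref{thm:pascal} and \ref{thm:pascalMatrix} show.
\end{proof}

The next result gives the exact ideal for the forests of \cite{lmSolvable} and for the acyclic or trivalent cactus configurations of \cite{lmv}.

\begin{cor}
\label{cor:cactus}
Suppose that no flag lies on two cycles of the incidence graph. Then $W=X$. If $\M_x$ is acyclic or trivalent, then $I(X)=G_xS$ and $I_x=G_x$. In the acyclic case, $S/I(X)$ and $R/I_x$ are Cohen-Macaulay.
\end{cor}

\begin{proof}
Each block of the incidence graph is a vertex, an edge, or a cycle with $k\ge3$ points. In a chart with first coordinates $s_i$ and slopes $\mu_i$, the incidence scheme of a cycle is the hypersurface $\sum\mu_i(s_{i+1}-s_i)=0$, a quadric of rank $2k-2\ge4$. So the incidence scheme of each block is reduced and irreducible of the expected dimension. It is a homogeneous bundle over the plane of each of its vertices, and the fibers are irreducible because the stabilizers are connected. Gluing blocks at a vertex gives a fiber product over that plane. Hence $Z$ is reduced and irreducible of dimension $2n-c$.

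It follows that $W=X$ and that the non-basis brackets define a smooth scheme of codimension $c$ at a general realization. Also $U\subsetneq X$, so $c<n-2$. Now apply Theorems \ref{thm:acyclic} and \ref{thm:trivalent}.
\end{proof}

Condition \eqref{star} alone does not imply $I_x=G_x$, or even $I_x=\sqrt{G_x}$.

\begin{ex}
\label{ex:bowtie}
We use a cactus configuration with cycles of multiple points; compare \cite[Section 3]{lmv}. Take two triangles with a common corner. Add a general point on each of the six sides, and through each of the five corners draw a general line with two more general points on it. Then $n=21$ and $c=11$, and \eqref{star} holds by Corollary \ref{cor:cactus}. The realizations in $\PP^2$ depend on $31$ parameters, so the $16$ added points cannot be arbitrary. Hence a matrix $v$ with zero columns at the corners and general columns elsewhere is not in $X$.

However, $v$ only confines each corner to a known line and makes each side pass through a known point. Any corner or side can therefore be placed so that it is also incident to one prescribed neighbor. Proceeding along a tree $T$, we can solve the equations of Lemma \ref{lem:tree}, so $f_T(v)=0$ for every $T$.
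\end{ex}

Finally, Pascal's configuration is the first member of two families in \cite[Section 4]{stw}. The first has general points $P_1,\dots,P_{5+s}$ on a conic, the point $\overline{P_1P_2}\cap\overline{P_4P_5}$, and the points $\overline{P_2P_3}\cap\overline{P_5P_i}$ and $\overline{P_3P_4}\cap\overline{P_iP_1}$ for $i\ge6$. The second has the $k^2$ points of a grid of $k$ lines by $k$ lines, with the $k$ diagonal points collinear. Pascal's configuration is the case $s=1$, or $k=3$.

\begin{prop}
\label{prop:families}
For $s\ge2$ in the first family and $k\ge4$ in the second, condition \eqref{star} fails, and so $I_x\ne\sqrt{G_x}$.
\end{prop}

\begin{proof}
In the first family there are $3s+6$ points, and $P_6$ lies on two lines, each with three points. Lemma \ref{lem:test} gives a family of dimension $3s+7$. A realization is determined by $P_1,\dots,P_5$ and the $s$ added points on $\overline{P_2P_3}$, so realizations depend on at most $s+10<3s+7$ parameters.

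In the second family, applying Lemma \ref{lem:test} at a point off the diagonal gives dimension $k^2-2k+7$. A realization is determined by the diagonal, $k$ points on it, and two lines through each of them. This is $3k+2$ parameters, which is smaller when $k\ge4$.
\end{proof}

These families need equations that do not vanish on $W$, and our results do not supply a complete set of them.

\begin{prob}
Find generators of $I_x$ for the matroids in Proposition \ref{prop:families}, and more generally for the acyclic matroids that do not satisfy \eqref{star}.
\end{prob}

\end{document}
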